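# A short proof of the Iwahori Gaiotto conjecture for cotangent type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travkin and Yang identified the standard part of the twisted Iwahori Gaiotto category with the category $\mathcal O$ of the mixed quantum supergroup, for $\mathfrak{gl}(M|N)$, $\mathfrak{osp}(2k|2l)$ and $\mathfrak f(4)$. We give a shorter proof, under a weaker hypothesis on $q$. The equivalence with factorization modules comes from the contraction principle on an open Zastava space. The factorization algebra is identified by a stalk estimate, which we deduce from the Bernstein relations.

## 1. Background and motivation

Gaiotto's conjecture describes representations of a quantum supergroup by twisted sheaves on an affine Grassmannian. Its Iwahori version uses the affine flag variety, and the category $\mathcal O$ of Gaitsgory's mixed quantum group [Ga1]. Yang proved the non-super case [Ya]. Travkin and Yang [TY] proved the cotangent super case, including roots of unity. This paper reproves their theorem.

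### 1.1. The main theorem

Let $\mathfrak g_s$ be $\mathfrak{gl}(M|N)$ with $M<N$, $\mathfrak{osp}(2k|2l)$, or $\mathfrak f(4)$. Section 2 recalls the associated data $(G,H,\psi)$, the category $\mathcal D=D_\kappa^{H(\mathbf F),\psi}(\mathrm{Fl})$, and its standard objects $\Delta_\lambda$. Let $\mathcal C^\Delta\subset\mathcal D$ be the cocomplete subcategory generated by the $\Delta_\lambda$ and their parity shifts. An object $\mathcal F$ of $\mathcal C^\Delta$ is coconnective if every $\operatorname{RHom}(\Delta_\lambda,\mathcal F)$ is coconnective.

The twisting $\kappa$ determines a quadratic form $q$ on the coweight lattice. We assume:

**(Q)** $q(\alpha)\ne1$ for every simple coroot $\alpha$ of $G$.

**Theorem 1.1.1.** *Assume (Q).*

1. *There is a functor $F^{\rm Lus}:\mathcal D\to\mathcal O_q^{\rm mxd}(\mathfrak g_s)$.*
2. *It restricts to a $t$-exact equivalence of highest weight categories $\mathcal C^\Delta\simeq\mathcal O_q^{\rm mxd}(\mathfrak g_s)$, which takes $\Delta_\lambda$ to $\Pi^{d(\lambda)}\mathrm{Verma}_\lambda$.*
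3. *For all $\mathcal F\in\mathcal D$, canonically*
$$\operatorname{RHom}(\Delta_\lambda,\mathcal F)\simeq\Pi^{d(\lambda)}\operatorname{RHom}(\mathrm{Verma}_\lambda,F^{\rm Lus}\mathcal F).$$

This is the first theorem of [TY, §1.2]. There it is proved under a condition $(*)$, which implies (Q) by Remark 2.1.1. Like that theorem, ours concerns $D$-modules. We do not treat the other sheaf theories or the later results of [TY].

### 1.2. Earlier work and the method

We keep the overall plan of [Ya, TY]: pass through factorization modules and compare standard objects. Both main steps are done differently.

*The equivalence with factorization modules.* The proof in [TY] uses semi-infinite sheaves, a global Gaiotto category with its local-global comparison, Verdier duality, and local acyclicity on Drinfeld compactifications. We use one pull-push along an uncompactified Zastava space. Wakimoto sheaves translate the degree, and in degree zero the space contracts to a point. Both ingredients are familiar: see [NY] for the action of Wakimoto sheaves on Eisenstein series, and [BFGM, SW] for Zastava spaces and their contraction.

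*The factorization algebra.* Its identification rests on a vanishing statement, Theorem 6.3.1. The Whittaker analogue is Lysenko's subtop cohomology property, proved in many cases in [Ly] and, using quantum Frobenius, in [Ga2]. The proof in [TY] follows [Ga2]. It also needs orbit classifications, case-by-case generic vanishing, Weyl groupoids and PBW bases.

We prove the vanishing directly by a recursion in the affine Hecke category, and use none of these tools. The recursion is a sheaf version of the Demazure–Lusztig calculation of spherical functions [BBL, PP, Sa]. To my knowledge it has not been used to bound these cohomological degrees. The concluding deformation argument follows [Ga2].

From [TY] we take only definitions. The main outside input, also used there, is the dictionary between Hopf algebras and factorization algebras in Section 3. It does not involve loop groups.

### 1.3. Notations

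We work over $\mathbb C$, with $\mathbf F=\mathbb C((t))$ and $\mathbf O=\mathbb C[[t]]$. A sheaf is a complex of $D$-modules with super coefficients, and $\Pi$ is the parity shift. On a smooth $n$-fold, $\omega=\mathbb C[2n]$. We apply $f_!$ and $f^*$ only to ind-holonomic sheaves. Since sheaves ignore nilpotents, maps need only be defined on reduced test schemes.

We write $\operatorname{ext}\{\dots\}$ for the smallest class that contains the listed objects and is closed under extensions and the shift $[1]$.

## 2. The twisted Iwahori Gaiotto category

### 2.1. The spherical data

The group $G=G_1\times G_2$ is $GL_M\times GL_N$, or $SO(M)\times SO(N)$ with $N-M$ odd and positive, or $PGL_2\times PSp_6$. The factor $G_2$ has a parabolic $L\ltimes H_u$ with $G_1\subset L$. Up to a torus factor, $L$ is $GL_{M+1}$ or $SO(M+1)$ in the first two cases. In the last case it has block sizes $(2,2,2)$. The subgroup $H=G_1\ltimes H_u$ is embedded diagonally in $G$.

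A central cocharacter $\rho$ of $L$ grades $\mathfrak g_2$. The positive part is $\mathfrak h_u$, and it is generated in degree one. The character $\psi_0:H\to\mathbb G_a$ is the pairing with a $G_1$-invariant nilpotent $e$ of degree $-1$, of Jordan type $(N-M,1^M)$ or $(3,3)$. Put $\psi=\operatorname{Res}(\psi_0\,dt)$.

Let $B=TU$ be a Borel subgroup with $H_u\subset U^-$. As in [TY], conjugate $H$ by an element of $L$ so that $HB$ is open. These pairs are classically known to satisfy $H\cap B=1$; compare [WZ].

Let $\Lambda=X_*(T)$. Positivity and dominance refer to $B^-$, so $B(\mathbf O)$ fixes the point $t^\lambda$ of the affine flag variety when $\lambda$ is dominant. We write $\alpha,\check\alpha$ for a simple coroot and root of $G$, and $\alpha_i\in\Lambda$ for the simple super roots. Call $\alpha$ *mixed* if it is a coroot of $G_1\times L$, and *pure* otherwise. The following can be read off from the root lists in [TY, §8].

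* The pure coroots are the even $\alpha_i$. A mixed coroot is a sum of two odd $\alpha_i$. Odd roots are isotropic, and pair with each $\check\alpha$ to $0$ or $\pm1$.
* For each $\alpha$, some $\varpi\in\Lambda$ has $\langle\varpi,\check\alpha\rangle=1$.
* The homomorphism $d:\Lambda\to\mathbb Z$ is $1$ on odd $\alpha_i$ and $2$ on even $\alpha_i$. On coroots it agrees with $\deg=\langle-,2\check\rho_G\rangle$.
* We have $\langle\alpha_i,\check\alpha\rangle\ge-1$, with one exception in $\mathfrak f(4)$. There $\alpha_i$ is even, the pairing is $-2$, and $q(\alpha)^2=q(\alpha_i)$.

Thus (Q) gives
$$q(\alpha)^k\ne1\qquad\text{for }1\le k\le-\langle\alpha_i,\check\alpha\rangle.\tag{2.1}$$

The twisting is the $\kappa$-th power of the determinant line bundle. This factorizable line bundle is trivialized on $H$-torsors, and on $B$-torsors it depends only on the induced $T$-torsor. The bilinear form of $q$ satisfies $b(\lambda,\alpha)=q(\alpha)^{\langle\lambda,\check\alpha\rangle}$.

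**Remark 2.1.1.** The "small torsion" clause of $(*)$ requires $b(\alpha_i,\alpha_j)\ne1$ for adjacent vertices, and $q(\alpha_i)\neq 1$ for an isolated even vertex. For a mixed $\alpha=\alpha_i+\alpha_j$ we have $q(\alpha)=b(\alpha_i,\alpha_j)$. For a pure $\alpha$, the value $b(\alpha_j,\alpha)$ is a power of $q(\alpha)$. Hence $(*)$ implies (Q).

### 2.2. Colors

A *color* is an irreducible component of $G\smallsetminus HB$. For a weight $\check\lambda$, define a rational function on $G$ by $f_{\check\lambda}(hb)=\check\lambda(b)$. Let $P_\alpha\supset B$ be a minimal parabolic, and put $H_\alpha=H\cap P_\alpha$. Let $u$ and $u^+$ be the root subgroups of $\check\alpha$ and $-\check\alpha$.

**Lemma 2.2.1.** *The colors can be labelled $D_i$ so that $\operatorname{ord}_{D_i}f_{\check\lambda}=-\langle\alpha_i,\check\lambda\rangle$. Each point of $P_\alpha/B$ outside $H_\alpha B/B$ lies on a color, with root $\beta$ say. It has a representative $g$ as follows, for a suitable parametrization of $u$.*

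*(a) If $\alpha$ is pure, then $\beta=\alpha$, $H_\alpha=u(\mathbb G_a)$, $\psi_0(u(x))=x$, the element $g$ lifts $s_\alpha$, and*
$$g\,u(x)=u(-1/x)\,u^+(x)\,x^{-\beta}.$$

*(b) If $\alpha$ is mixed, then $\beta$ is odd and $\langle\beta,\check\alpha\rangle=1$. There are an isomorphism $\eta:\mathbb G_m\to H_\alpha$ and an element $b_0\in B$ with*
$$\eta(x)g=g\,x^\beta,\qquad g\,u(x)=\eta(x)\,b_0\,x^{-\beta}.$$

*Proof.* The group $H_\alpha$ acts simply transitively on an open subset of $P_\alpha/B=\mathbb P^1$. So it is $\mathbb G_a$ or $\mathbb G_m$. Every color meets some $P_\alpha$, because these subgroups generate $G$.

Suppose $H_\alpha=\mathbb G_a$. The $SL_2$ identity in (a), with $x=t$, shows that the color has valuation $-\alpha$.

Suppose $H_\alpha=\mathbb G_m$. Represent a fixed point by $g$ with $g^{-1}H_\alpha g\subset T$. This defines $\beta$ up to sign, and freeness of the action lets us take $\langle\beta,\check\alpha\rangle=1$. Normalize $u$ so that $b_0=gu(1)\in B$. The identities in (b) follow, and the color has valuation $-\beta$.

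For pure $\alpha$, the subgroup $u(\mathbb G_a)$ lies in $H_u$. If $\psi_0$ killed its Lie algebra, it would kill all translates of that line under the dense set $G_1(B\cap L)\subset L$. These span an irreducible summand of $\mathfrak h_u/[\mathfrak h_u,\mathfrak h_u]$, and $\psi_0$ is nonzero on each such summand. This proves (a).

The remaining colors come from the pair $(G_1\times L,G_1)$. Counting units on its open orbit gives $2M$, $M$ or $3$ colors, which is the number of odd $\alpha_i$. For this pair, $f_{\check\lambda}$ is regular exactly when the representation of highest weight $\check\lambda$ has a $G_1$-invariant vector. By the classical interlacing and Clebsch–Gordan rules, this means $\langle\alpha_i,\check\lambda\rangle\le0$ for all odd $\alpha_i$.

So the valuations are positive multiples of the odd $-\alpha_i$. None is proportional to a coroot, hence $H_\alpha=\mathbb G_m$. The equality $\langle\beta,\check\alpha\rangle=1$ forces each multiple to be $1$. ∎

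### 2.3. Wakimoto sheaves and standard objects

Let $I\subset G(\mathbf O)$ be the preimage of $B$, and put $\mathrm{Fl}=G(\mathbf F)/I$. We also allow sheaves on the natural $T$-torsor over $\mathrm{Fl}$ with Kummer monodromy $\chi:\Lambda\to\mathbb C^\times$. The category $\mathcal D$ is the case $\chi=1$. Convolution is written by juxtaposition. The right monodromy of the last factor determines all the others, and we usually suppress it.

For $w$ in the extended affine Weyl group, let $R_w$ be the perverse standard sheaf on $IwI/I$. We use these standard facts [AB, LY, Ya].

* The inverse of $R_w$ is the costandard sheaf of $w^{-1}$, and $R_wR_{w'}\simeq R_{ww'}$ when lengths add.
* For $s=s_\alpha$, the map $R_s\to R_s^{-1}$ is an isomorphism if $\chi(\alpha)\ne1$. Otherwise its kernel and cokernel are the unit $\mathbf 1$.

For dominant $\lambda$, let $J_\lambda$ be the $!$-extension of $\omega[-d(\lambda)]$ from $It^\lambda I/I$. Extend the definition by $J_\lambda J_\mu\simeq J_{\lambda+\mu}$. This builds in the normalizing shift of [TY]. The two monodromies of $J_\lambda$ differ by $b(\lambda,-)$. The first fact above gives the Bernstein relations of the affine braid group [Lu]:
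$$J_\lambda R_s\simeq R_sJ_\lambda\ \text{ if }\langle\lambda,\check\alpha\rangle=0,\qquad J_\lambda R_s^{-1}\simeq R_sJ_{s\lambda}\ \text{ if }\langle\lambda,\check\alpha\rangle=1.\tag{2.2}$$

Let $\mathrm{Av}$ denote $!$-averaging for $(H(\mathbf F),\psi)$. It commutes with convolution. The standard objects are
$$\Delta_\lambda=\mathrm{Av}(\delta_1)J_\lambda .$$
They are compact, and $\Delta_0$ corepresents the $!$-stalk at $1$. For maps $f:S\to\mathrm{Fl}$ and $h:S\to H(\mathbf F)$, adjunction gives
$$\mathrm{Av}\big((hf)_!K\big)\simeq\mathrm{Av}\big(f_!(K\otimes\mathcal K\otimes e^{-\psi(h)})\big).\tag{2.3}$$
Here $\mathcal K$ is a Kummer local system comparing the trivializations of the twisting.

**Lemma 2.3.1.** *Let $\lambda$ be dominant. Then $\Delta_\lambda\simeq\mathrm{Av}(\delta_{t^\lambda})[-d(\lambda)]$. For $g\in P_\alpha$ and $n=\langle\lambda,\check\alpha\rangle$,*
$$\mathrm{Av}(\delta_g)J_\lambda\simeq\mathrm{Av}(\omega_{\mathsf A})[-d(\lambda)],\qquad \mathsf A=\{gu(x)t^\lambda: x\in t\mathbf O/t^{n+1}\mathbf O\},$$
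*where $\omega_{\mathsf A}$ is $!$-extended to $\mathrm{Fl}$.*

*Proof.* Let $P$ be $B$ or $P_\alpha$, and let $g\in P$. Write $\mathsf K_G,\mathsf K_H,\mathsf K_P$ for the first congruence subgroups. Since $It^\lambda I/I=\mathsf K_Gt^\lambda$, the sheaf $gJ_\lambda[d(\lambda)]$ is the $!$-average of $\delta_{gt^\lambda}$ under $\mathsf K_G$.

As $\mathfrak h+\mathfrak p=\mathfrak g$, the product map $\mathsf K_H\times\mathsf K_P\to\mathsf K_G$ is a torsor under a pro-unipotent group. So we may average first under $\mathsf K_P$ and then under $\mathsf K_H$. The functor $\mathrm{Av}$ absorbs the second step. Finally, $\mathsf K_Pgt^\lambda$ is the point $t^\lambda$ for $P=B$, and is $\mathsf A$ for $P=P_\alpha$. ∎

### 2.4. The unit orbit

Equivariant sheaves on $\mathbb O=H(\mathbf F)G(\mathbf O)/I$ are the same as sheaves on the zero-dimensional stack $H\backslash G/B$, by $!$-restriction. Let $\iota(K)$ be the $!$-extension to $\mathrm{Fl}$ of the object corresponding to $K$. For $g\in G$, the object $\mathrm{Av}(\delta_g)$ is $\iota(g_!\mathbb C)$, where $g:\mathrm{pt}\to H\backslash G/B$. Put $\mathrm{Vac}=\iota(\mathbb C)$.

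## 3. Quantum supergroups and factorization modules

### 3.1. Configuration spaces

We use the curve $\mathbb A^1$ with marked point $c=0$. For $\mu=-\sum n_i\alpha_i$, put $\mathrm{Conf}^\mu=\prod_i(\mathbb A^1)^{(n_i)}$. Let $j:\mathrm{Conf}^\circ\to\mathrm{Conf}$ be the affine open embedding of the locus of distinct points.

For any $\mu\in\Lambda$, the space $\mathrm{Conf}^\mu_{\infty\cdot c}$ allows an arbitrary coefficient at $c$. Its points are the divisors
$$\mu\cdot c-\sum_i\alpha_i\operatorname{div}(g_i),\qquad g_i\in1+t^{-1}\mathbb C[t^{-1}].$$
The coordinates $g_i$ identify these spaces for different $\mu$. Let $i_\mu$ be the inclusion of the point $\mu\cdot c$.

We recall the following from [GL, §§5.3–5.4]. Let $\Omega$ be a holonomic factorization algebra, twisted by $q$. A factorization module on the stratum with coefficient $\lambda$ at $c$ is determined by its fiber at $\lambda\cdot c$. Let $\Delta_\lambda^{\rm fact}$ be the $!$-extension of the module with fiber $\mathbb C$.

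These objects corepresent $i_\lambda^!$ and, with their parity shifts, compactly generate $\Omega\text{-FactMod}$. If $\Omega$ is perverse, they are the standard objects of a highest weight structure. In that case a module is coconnective exactly when all its $i_\lambda^!$ are.

### 3.2. The dictionary

**Theorem 3.2.1** ([Ga2, §§3.4–3.6], [KS, §3.3], [GL, §29], [CF, §6]). *Let $\Bbbk$ be $\mathbb C$, $\mathbb C[[\hbar]]$ or $\mathbb C((\hbar))$. Let $A$ be a connected Hopf algebra over $\Bbbk$ in the quantum torus category, graded by $\sum\mathbb N\alpha_i$, with free graded pieces of finite rank. It determines a perverse factorization algebra $\Omega_A$, compatibly with base change, with these properties.*

*(a) The $!$-stalk of $\Omega_A$ at $\mu\cdot x$ is $\operatorname{RHom}_A(\Bbbk,\Bbbk)_\mu$. Verdier duality corresponds to graded Hopf duality.*

*(b) Over a field, the Nichols algebra gives the intermediate extension from $\mathrm{Conf}^\circ$.*

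*(c) For $\Bbbk=\mathbb C$, consider the ind-completion of finite-dimensional $A$-modules. Its relative Drinfeld center is $t$-exactly equivalent to $\Omega_A\text{-FactMod}$, and Verma modules go to the $\Delta^{\rm fact}_\lambda$.*

Our algebras have parity $d(\mu)$ in degree $\mu$. So the super statement is the even one for the form $(-1)^dq$.

Deform $\kappa$ to $\kappa+\hbar$. By definition, $U^{\rm DK}_\hbar$ is the $\mathbb C[[\hbar]]$-subalgebra generated by the simple root vectors in the Nichols algebra over $\mathbb C((\hbar))$. The algebra $U_\hbar^{\rm Lus}$ is the graded dual of the opposite De Concini–Kac half, and $U^{\rm Lus}$ is its reduction modulo $\hbar$. The category $\mathcal O_q^{\rm mxd}(\mathfrak g_s)$ is the center in (c) for $A=U^{\rm Lus}$.

## 4. Zastava spaces and the functor

### 4.1. The spaces

Let $C^*=\mathbb P^1\smallsetminus c$. Glue the constant groups $G,H,B$ on $\mathbb A^1$ and on $C^*$ using $\mathrm{Ad}\,t^\rho$. Torsors on $\mathbb P^1$ will mean torsors under these forms. The sections of $G$ over $C^*$ that equal $1$ at $\infty$ form the group
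$$\Gamma=t^{-\rho}\ker\big(G[t^{-1}]\to G\big)t^\rho .$$
The character $\psi$ vanishes on $\Gamma_H=\Gamma\cap H(\mathbf F)$. The rotation
$$r_a(g)(t)=a^\rho g(at)a^{-\rho}$$
preserves $H(\mathbf F)$, $\psi$, $B(\mathbf F)$ and $I$. It contracts $\Gamma$ and $\Gamma_H$ to $1$ as $a\to\infty$.

Reductions to $H$ and $B$ are *transversal* at a point if their relative position there is the open point of $H\backslash G/B$. This trivializes both fibers, since $H\cap B=1$. Define three spaces.

* $Y^\mu_\infty$ classifies a $B$-torsor of degree $\mu$ on $\mathbb P^1$, with an $H$-reduction of the induced $G$-torsor on $C^*$ that is transversal at $\infty$.
* $Y^\mu$ is the same, with the $H$-reduction defined on all of $\mathbb P^1$.
* $Z^\mu$ classifies a point of $Y_\infty^\mu$ with a trivialization of the $H$-torsor on $C^*$, extending the one at $\infty$.

Pulling back the colors gives polynomials $g_i$, hence maps $v$ to $\mathrm{Conf}^\mu_{\infty\cdot c}$. By Lemma 2.2.1, the induced $T$-torsor is the one attached to this divisor.

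The trivialization and the flag at $c$ give a map $z:Z^\mu\to\mathrm{Fl}$. Its fibers are spaces of $B$-reductions of fixed degree, so it is schematic of finite type. Trivializing the $B$-torsor on $C^*$ shows that, up to nilpotents,
$$Z^\mu=\Gamma\times^{\Gamma\cap U(\mathbf F)}S^\mu,\qquad S^\mu=U(\mathbf F)t^\mu\subset\mathrm{Fl}.\tag{4.1}$$
In these terms $z$ is the action map, and the $g_i$ depend only on the $\Gamma$-coordinate.

The determinant line and the $T$-torsor over $\mathrm{Fl}$ pull back to bundles coming from $\mathrm{Conf}^\mu_{\infty\cdot c}$, where they are trivial. By (4.1), their trivializations on $Z^\mu$ are unique up to constants. We use them freely, except when discussing factorization.

The projection $\pi:Z^\mu\to Y^\mu_\infty$ is a Zariski locally trivial $\Gamma_H$-torsor. Indeed, the $G_1$-part of the $H$-torsor is induced from a Borel torsor on $\mathbb P^1$, and unipotent torsors on affine schemes are trivial. As $\Gamma_H$ is contractible, $\pi_!\pi^!\simeq\mathrm{id}$.

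**Lemma 4.1.1.** *The scheme $Y^\mu$ is smooth of dimension $-d(\mu)$, and is affine over $\mathrm{Conf}^\mu$. Evaluation at $c$ gives a smooth map $\mathrm{ev}:Y^\mu\to H\backslash G/B$. The fiber $\mathsf Y^\mu$ over $\mu\cdot c$ has dimension at most $-d(\mu)/2$.*

*Proof.* The space $Y^\mu$ is of finite type, because $\mathrm{Bun}_B^\mu$ is and $H\backslash G$ is quasi-affine. Deformations are governed by the cokernel of the injection of bundles $\mathfrak h\to\mathfrak g/\mathfrak b$. This is a torsion sheaf, which gives both smoothness claims. The determinant vanishes along $D_i$ to the order of the vector field of $H_\alpha$ on $\mathbb P^1$, namely $d(\alpha_i)$. This gives the dimension.

Over $\mathrm{Conf}^\mu$, the space $Y^\mu$ is the fiber product of Beilinson–Drinfeld Grassmannians
$$\mathrm{Gr}_H\times_{\mathrm{Gr}_G}\mathrm{Gr}_B\times_{\mathrm{Gr}_T}\mathrm{Conf}^\mu .$$
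The maps $\mathrm{Gr}_B\to\mathrm{Gr}_T$ and $\mathrm{Gr}_H\to\mathrm{Gr}_{G_1}$ are ind-affine, since the kernels are unipotent. Hence $\mathrm{Gr}_H\to\mathrm{Gr}_G$ is ind-affine too, and $v$ is affine.

The last claim is the hyperplane argument of [MV, §3]. The fiber $\mathsf Y^\mu$ is $H(\mathbf F)\cdot1\cap S^\mu$ in $\mathrm{Gr}_G$. By Lemma 2.2.1, the function $f=f_{-d}$ is regular on $G$. The condition $f(yG(\mathbf O))\subset\mathbf O$ is closed and holds on $\mathsf Y^\mu$. At a point of $S^{\mu'}$ it forces $d(\mu')\le0$.

The boundary of $S^\mu$ is a hyperplane section, made of orbits $S^{\mu'}$ with $d(\mu')\ge d(\mu)+2$. So the closure of an $m$-dimensional subvariety, with $m>0$, meets one such orbit in dimension $m-1$. Induction gives $2m\le-d(\mu)$. ∎

### 4.2. The functor

For an ind-holonomic equivariant sheaf $\mathcal F$ on $\mathrm{Fl}$, define
$$F^\mu(\mathcal F)=\Pi^{d(\mu)}\,v_!z^!\mathcal F\,[d(\mu)].$$
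The functor $F=(F^\mu)_\mu$ commutes with colimits. The next lemma gives it base change.

**Lemma 4.2.1.** *There are integers $r_\mu=r_0-\deg\mu$ such that $z^!\simeq z^*[2r_\mu]$ on ind-holonomic equivariant sheaves. In particular, $z^!$ commutes with $!$-extension from $H(\mathbf F)$-stable locally closed subsets.*

*Proof.* Put $H^+=t^{-\rho}H(\mathbf O)t^\rho$, so that $\mathfrak h(\mathbf F)=\operatorname{Lie}H^+\oplus\operatorname{Lie}\Gamma_H$. We claim that the action map $H^+\times Z^\mu\to\mathrm{Fl}$ is formally smooth.

Let $\mathcal V$ be the bundle $(\mathfrak g/\mathfrak b)(-c-\infty)$ attached to the $B$-torsor. The obstruction to lifting the $B$-reduction along a deformation of the point of $\mathrm{Fl}$ lies in $H^1(\mathbb P^1,\mathcal V)$. Moving that deformation by an element of $\mathfrak h(\mathbf F)$ changes the obstruction by its image under
$$\mathfrak h(\mathbf F)\to\mathcal V(\mathbf F)\to H^1(\mathbb P^1,\mathcal V).$$
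This map is surjective by generic transversality, and it kills $\operatorname{Lie}\Gamma_H$. So $\operatorname{Lie}H^+$ surjects. By Nakayama's lemma this also holds in families, which proves the claim.

Write $\mathrm{Fl}$ as a union of $H^+$-stable projective schemes. Over each one, $H^+$ acts through a finite-dimensional quotient $\bar H$. The action map is smooth of relative dimension $\dim\bar H+\chi(\mathcal V)$. Equivariance now gives the assertion, with $r_\mu=\chi(\mathcal V)$. ∎

### 4.3. Factorization

The sheaf $z^!\mathcal F$ descends along $\pi$ to a sheaf $\mathcal F_Y$, and $v_!z^!\mathcal F=v_!\mathcal F_Y$. We describe $\mathcal F_Y$ locally.

Take a family in $Y^\mu_\infty$, and a trivialization $\tau$ of its $H$-torsor on the punctured formal disc at $c$. This gives a map $z_\tau$ to $\mathrm{Fl}$. The character $\psi_0$, with the trivializations at $c$ and $\infty$, gives a function $\Psi_\tau$ with values in $H^1(\mathbb P^1,\Omega^1)=\mathbb C$. With the appropriate sign for $\Psi_\tau$,
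$$\mathcal F_Y\simeq z_\tau^!\mathcal F\otimes e^{\Psi_\tau}.\tag{4.2}$$
Indeed, this holds when $\tau$ extends to $C^*$, and both factors change by $\psi$ when $\tau$ changes.

On $Y^\mu$, take $\tau$ regular at $c$. We obtain a function $\Psi$. The ratio of the two trivializations of the determinant line is an invertible function $\Phi$. Put $\mathcal E=\Phi^\kappa e^\Psi$. Lemma 4.2.1 and (4.2) give
$$F^\mu(\iota K)\simeq\Pi^{d(\mu)}v_!(\mathrm{ev}^!K\otimes\mathcal E)[d(\mu)].\tag{4.3}$$
In particular, put
$$\Omega^\mu=F^\mu(\mathrm{Vac})=\Pi^{d(\mu)}v_!\mathcal E[\dim Y^\mu].$$

Both torsors are trivialized away from the divisor and $c$. So gluing identifies $Y_\infty$, over disjoint divisors, with $Y\times Y_\infty$. Under this identification $z_\tau$ depends only on the second factor, $\Psi_\tau$ is additive, and the determinant line is multiplicative. Hence $\mathcal F_Y$ becomes $(\omega_Y\otimes\mathcal E)\boxtimes\mathcal F_Y$.

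Apply $v_!$, the Künneth formula and étale base change. The twist $\Pi^d[d]$ preserves the commutativity constraint. Thus $\Omega$ is a factorization algebra, and $F$ takes $\mathcal D$'s ind-holonomic objects to $\Omega\text{-FactMod}$. All compatibilities are induced by gluing torsors.

## 5. Equivalence with factorization modules

This section does not use (Q).

### 5.1. Translation and contraction

**Proposition 5.1.1.** *In the coordinates $g_i$, we have $F^\mu(\mathcal FJ_\lambda)\simeq\Pi^{d(\lambda)}F^{\mu-\lambda}(\mathcal F)$.*

*Proof.* By invertibility, we may take $\lambda$ dominant. Put $\ell=\deg\lambda$. Convolution with $J_\lambda$ is the $*$-pullback and $!$-pushforward along the correspondence of pairs $(y',y)$ with $y'\in yIt^{-\lambda}I/I$, followed by $[2\ell-d(\lambda)]$.

We have $It^{-\lambda}I/I=U(\mathbf O)t^{-\lambda}$. So the pairs with $y\in S^\mu$ are identified with $S^{\mu-\lambda}$, through $y'$. By (4.1), the correspondence pulls back to an affine fibration $p:Z^{\mu-\lambda}\to Z^\mu$, which commutes with $v$. Base change gives
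$$z^*(\mathcal FJ_\lambda)\simeq p_!z^*\mathcal F\,[2\ell-d(\lambda)].$$
By Lemma 4.2.1, this reads $z^!(\mathcal FJ_\lambda)\simeq p_!z^!\mathcal F[-d(\lambda)]$. Apply $v_!$. ∎

Call a sheaf *rotation equivariant* if it is equivariant for $r$ against some Kummer character. The objects $\Delta_0$, $\mathrm{Vac}$ and $J_\lambda$ are extended from homogeneous $r$-stable subsets, and have this property. So do their convolutions.

We use the contraction principle [DG]. If the monoid $\mathbb A^1$ contracts a finite type scheme to a point $o$, then $i_o^!\to R\Gamma_c$ is an isomorphism on $\mathbb G_m$-equivariant sheaves. For a nontrivial Kummer character, both sides vanish.

**Proposition 5.1.2.** *For rotation equivariant $\mathcal F$, there is a natural isomorphism*
$$i_\mu^!F(\mathcal F)\simeq\Pi^{d(\mu)}\operatorname{RHom}(\Delta_\mu,\mathcal F).$$

*Proof.* Replacing $\mathcal F$ by $\mathcal FJ_{-\mu}$, we may assume $\mu=0$. The group $\Gamma\cap U(\mathbf F)$ acts transitively on $S^0$, so $Z^0=\Gamma/(\Gamma\cap U(\mathbf O))$. Rotation contracts $Z^0$ to its base point $o$, and $z(o)=1$. It also contracts $\mathrm{Conf}^0_{\infty\cdot c}$ to the zero divisor.

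Apply the contraction principle to both spaces, on finite type pieces, and pass to the colimit:
$$i_0^!v_!z^!\mathcal F\simeq R\Gamma_c(Z^0,z^!\mathcal F)\simeq i_o^!z^!\mathcal F\simeq\operatorname{RHom}(\Delta_0,\mathcal F).\qquad∎$$

### 5.2. The equivalence

**Theorem 5.2.1.** *The functor $F:\mathcal C^\Delta\to\Omega\text{-FactMod}$ is an equivalence, and $F(\Delta_\lambda)\simeq\Pi^{d(\lambda)}\Delta_\lambda^{\rm fact}$.*

*Proof.* We have $\Delta_0=\iota(K)$, where $K$ is the $!$-extension of $\mathbb C$ from the open point. The map $\mathrm{ev}$ lands in the open point exactly when the divisor avoids $c$, and $Y^0$ is a point. By (4.3), for any monodromy, $F(\Delta_0)$ is $!$-extended from the stratum with coefficient $0$ at $c$, with fiber $\mathbb C$. Proposition 5.1.1 then gives the formula for $F(\Delta_\lambda)$.

Proposition 5.1.2 therefore gives a natural isomorphism
$$\operatorname{RHom}(\Delta_\lambda,\mathcal F)\simeq\operatorname{RHom}(F\Delta_\lambda,F\mathcal F)$$
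for rotation equivariant $\mathcal F$. By Yoneda's lemma, it is the map induced by $F$, composed with an endomorphism of $F\Delta_\lambda$. That endomorphism is a nonzero scalar. So $F$ is fully faithful on compact generators, and takes them to compact generators. ∎

## 6. The stalk estimate

In this section we ignore parity. Put
$$E_\mu(\mathcal F)=i_\mu^*F(\mathcal F),\qquad \Theta_s=R_s^{-1}[1],\qquad \Sigma=\{0\}\cup\{-\alpha_i\}.$$
By Theorem 5.2.1, $E_\mu(\Delta_\nu)=0$ for $\mu\ne\nu$. We want to bound $E_\mu(\mathrm{Vac})$ for $\mu\notin\Sigma$. The idea is that the first convolution of $\Delta_0$ with some $\Theta_s$ gains one degree, the second gains another, and later ones lose nothing.

### 6.1. A class of connective objects

Call a bounded holonomic $K$ on $H\backslash G/B$ *connective* if its $*$-stalks lie in degrees $\le0$. Allowing all monodromies, define
$$\mathcal N=\operatorname{ext}\{\iota(K)J_\lambda:\ K\text{ connective},\ \lambda\in\Lambda\}.$$
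This class contains every $\Delta_\lambda$. By (4.3), Lemma 4.1.1 and Proposition 5.1.1,
$$E_\mu(\mathcal N)\subset D^{\le0}\quad\text{for all }\mu.\tag{6.1}$$
Indeed, $\mathrm{ev}^!K[d(\mu)]$ has stalks in degrees $\le d(\mu)$, and $2\dim\mathsf Y^\mu\le-d(\mu)$.

**Lemma 6.1.1.** *Let $s=s_\alpha$ and $n=\langle\lambda,\check\alpha\rangle$. Then*
$$J_\lambda\Theta_s\in\operatorname{ext}\{\Theta_sJ_{s\lambda},\ \ J_\nu[1]\ (\nu\in\Lambda),\ \ J_{\lambda-k\alpha}\ (1\le k\le n)\}.$$
*If the right monodromy is trivial, only those $k$ with $q(\alpha)^k=1$ are needed. Moreover, $\mathcal N\Theta_s\subset\mathcal N$.*

*Proof.* The fiber of $R_s[1]\to\Theta_s$ lies in $\operatorname{ext}\{\mathbf 1\}$. It vanishes unless the monodromy is trivial on $\alpha$. Choose $\varpi$ with $\langle\varpi,\check\alpha\rangle=1$.

For $n\ge0$, put $A_k=J_{\lambda-k\varpi}\Theta_sJ_{ks\varpi}$. By (2.2),
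$$A_0=J_\lambda\Theta_s,\qquad A_n\simeq\Theta_sJ_{s\lambda},\qquad A_{k-1}\simeq J_{\lambda-k\varpi}R_s[1]J_{ks\varpi}.$$
So there is a map $A_{k-1}\to A_k$ with fiber in $\operatorname{ext}\{J_{\lambda-k\alpha}\}$. For trivial right monodromy, this fiber vanishes unless $b(ks\varpi,\alpha)=q(\alpha)^{-k}$ equals $1$.

For $n<0$, invert (2.2) to get $J_{-\varpi}R_s[1]\simeq\Theta_sJ_{-s\varpi}$. Hence
$$J_{-\varpi}\Theta_s\in\operatorname{ext}\{\Theta_sJ_{-s\varpi},\,J_{-\varpi}[1]\}.$$
Apply this $|n|$ times.

Finally, convolution with $R_s[1]$ is $R\Gamma_c[2]$ along affine lines, so it preserves connective $K$. So does convolution with $\Theta_s\in\operatorname{ext}\{R_s[1],\mathbf 1[1]\}$. The first assertion now gives $\mathcal N\Theta_s\subset\mathcal N$. ∎

### 6.2. The rank-one calculation

Put
$$\mathcal M=\operatorname{ext}\{\Delta_\nu[1]\ (\nu\in\Sigma),\ \mathcal N[2]\}\subset\mathcal N[1].$$

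**Lemma 6.2.1.** *For every $s$ and every monodromy, $\Delta_0\Theta_s\in\mathcal M$.*

*Proof.* We have $\Delta_0\Theta_s=\mathrm{Av}(\Theta_s)$, and $\Theta_s$ lives on $P_\alpha/B$. On the open orbit $H_\alpha$ it is $k_*\mathcal K[2]$, where $k$ is the inclusion of $H_\alpha\smallsetminus\{1\}$ and $\mathcal K$ is a rank-one local system.

This open part contributes $\Delta_0\otimes R\Gamma_c(H_\alpha,k_*\mathcal K)[2]$. The group $H^2_c$ is dual to $H^0(H_\alpha,k_!\mathcal K^\vee)=0$. So the contribution lies in $\operatorname{ext}\{\Delta_0[1]\}$.

Each remaining point $g$ contributes $Q=\mathrm{Av}(\delta_g)[2]$. Its stabilizer in $H$ is one-dimensional, so $Q\in\mathcal N$. With $\beta$ as in Lemma 2.2.1, we claim that
$$Q\in\operatorname{ext}\{\Delta_{-\beta}[1],\ QJ_{-\beta}[1]\}.\tag{6.2}$$
This holds for all monodromies. Applying it once gives $Q\in\mathcal N[1]$. Applying it again gives $Q\in\mathcal M$, as required.

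To prove (6.2), choose a dominant $\lambda'$ with $\langle\lambda',\check\alpha\rangle=0$ such that $\lambda=\lambda'+\beta$ is dominant. By Lemma 2.3.1,
$$QJ_\lambda\simeq\mathrm{Av}(\omega_{\mathsf A})[2-d(\lambda)].$$
We cut $\mathsf A$ according to whether the linear coefficient $a$ of $x$ vanishes, and use (2.3).

*The mixed case.* Here $d(\beta)=1$ and $x=at$. For $a\ne0$, Lemma 2.2.1(b) gives
$$gu(at)t^\lambda I=\eta(at)t^{\lambda'}I.$$
This part contributes $\Delta_{\lambda'}[1]$ tensored with the homology of a local system on $\mathbb G_m$, which lies in degrees $\le0$. The point $a=0$ is $gt^\lambda=\eta(t)gt^{\lambda'}$. By Lemma 2.3.1 it contributes $QJ_{\lambda'}[1]$.

*The pure case.* Here $d(\beta)=2$ and $x=at+a't^2$. For $a\ne0$, Lemma 2.2.1(a) gives
$$gu(x)t^\lambda I=u(-1/x)t^{\lambda'}I,\qquad \psi(u(-1/x))=-1/a.$$
This part contributes $\Delta_{\lambda'}$ tensored with the homology of a rank-one connection on $\mathbb G_m\times\mathbb A^1$. The connection is irregular, so its homology lies in degrees $\le-1$. The line $a=0$ is fixed pointwise by $u(\mathbb Ct^{-1})$, on which $\psi$ is nontrivial. It contributes zero.

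In both cases $QJ_\lambda\in\operatorname{ext}\{\Delta_{\lambda'}[1],QJ_{\lambda'}[1]\}$. Convolving with $J_{-\lambda}$ gives (6.2). ∎

### 6.3. The estimate

**Theorem 6.3.1.** *Assume (Q). If $\mu\notin\Sigma$, then $E_\mu(\mathrm{Vac})$ lies in degrees $\le-2$.*

*Proof.* Take trivial right monodromy, and let $\nu\in\Sigma$. Apply Lemma 6.1.1 to $\Delta_\nu\Theta_s=\Delta_0J_\nu\Theta_s$. By (2.1), no unshifted term $J_{\nu-k\alpha}$ occurs. Together with Lemma 6.2.1, this gives
$$\Delta_\nu\Theta_s\in\operatorname{ext}\{\Delta_0\Theta_sJ_{s\nu},\ \mathcal N[1]\}\subset\mathcal N[1].$$
So convolution with $\Theta_s$ takes the objects of $\mathcal M$ with trivial monodromy into $\mathcal N[2]\subset\mathcal M$. Therefore $\Delta_0\Theta_{s_1}\cdots\Theta_{s_m}\in\mathcal M$ for every $m\ge1$.

The Bruhat stratification filters $\omega_{G/B}$ by the $*$-extensions of the dualizing sheaves of the cells. These are the products $\Theta_{s_1}\cdots\Theta_{s_m}$ along reduced words. Thus
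$$\mathrm{Av}(\omega_{G/B})\in\operatorname{ext}\{\Delta_0,\mathcal M\}.$$
By (6.1), $E_\mu(\mathrm{Av}(\omega_{G/B}))$ lies in degrees $\le-2$.

On the other hand, $\mathrm{Av}(\omega_{G/B})$ is filtered by the objects $\mathrm{Vac}\otimes H_i(H)[i]$, and $H$ is connected. So the top nonzero cohomology of $E_\mu(\mathrm{Vac})$ survives in $E_\mu(\mathrm{Av}(\omega_{G/B}))$. ∎

## 7. Perversity and identification of factorization algebras

### 7.1. Perversity

Put $\Omega^\circ=\Omega|_{\mathrm{Conf}^\circ}$ and $\Omega^{\rm quant}=\Omega_{U^{\rm Lus}}$.

**Proposition 7.1.1.** *The restrictions of $\Omega$ and $\Omega^{\rm quant}$ to $\mathrm{Conf}^\circ$ are isomorphic factorization algebras. Under (Q), both $\Omega$ and $\Omega^{\rm quant}$ are perverse quotients of $j_!\Omega^\circ$.*

*Proof.* Let $D_i$ meet $P_\alpha$. The open set $HP_\alpha$ is affine, so its complement is a union of colors. Hence the points of $Y^{-\alpha_i}$ are maps to $H_\alpha\backslash P_\alpha/B$.

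For odd $\alpha_i$ this gives $Y^{-\alpha_i}=\mathbb A^1$. For even $\alpha_i$ it gives $\mathbb A^1\times\mathbb G_m$, with $\Psi$ the coordinate on $\mathbb G_m$. A Kummer sheaf tensored with the exponential has one-dimensional cohomology on $\mathbb G_m$, in degree one. So in both cases
$$\Omega^{-\alpha_i}\simeq\Pi^{d(\alpha_i)}\omega[-1].$$
This agrees with $\Omega^{\rm quant}$, and these components determine a factorization algebra on $\mathrm{Conf}^\circ$.

Since $v$ is affine, $\Omega$ lies in perverse degrees $\ge0$. By factorization and translation invariance, its stalk at a divisor with $m$ distinct points is a tensor product of $m$ complexes $E_\mu(\mathrm{Vac})$. Outside $\mathrm{Conf}^\circ$, Theorem 6.3.1 puts this stalk in degrees $\le-m-1$. Thus $\Omega$ is perverse, and has no quotient supported on the boundary.

The De Concini–Kac half is generated by the simple root vectors. So its $\mathrm{Ext}^1(\mathbb C,\mathbb C)$ vanishes in all other degrees. Theorem 3.2.1(a) gives the same stalk bound for $\Omega^{\rm quant}$. ∎

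### 7.2. Irrational twisting

**Lemma 7.2.1.** *The $!$- and $*$-extensions of an equivariant sheaf from the unit $H(\mathbf F)$-orbit in $\mathrm{Gr}_G$ coincide.*

*Proof.* Every point, over any extension of $\mathbb C$, can be moved to $(1,l)$ with $l\in L(\mathbf F)$. Suppose that it lies in the closure of the unit orbit, and that $\psi$ is trivial on its stabilizer. It suffices to show $l\in L(\mathbf O)$. For $PSp_6$, we lift to $Sp_6$.

Grade the standard representation $V=\bigoplus V_j$ of $G_2$ by $\rho$. Matrix coefficients against the dual of its lowest piece $V_{\min}$ are left $H_u$-invariant. So the closure condition makes $l$ integral on $V_{\min}$.

Triviality of $\psi$ on $lH_u(\mathbf O)l^{-1}$ says that $e'=l^{-1}el$ is integral. Now $e^kl=le'^k$. Hence $l$ is integral on $V_j$ whenever the appropriate power $e^k:V_j\to V_{\min}$ is injective. By the Jordan type of $e$, this covers every piece except $V_0$ in the orthogonal case.

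In that case $l$ is invertible over $\mathbf O$ on the other pieces, which are dual in pairs. Let $m=\dim V_{<0}$. The lowest piece of $\Lambda^{m+1}V$ is $\det(V_{<0})\otimes V_0$, so $l$ is integral on $V_0$ too. Finally, $\det l$ is a unit, because the point lies in the neutral component. ∎

**Proposition 7.2.2.** *If $\kappa\notin\mathbb Q$, then $\Omega=j_{!*}\Omega^\circ$.*

*Proof.* By Proposition 7.1.1 and factorization, it suffices to put $i_\mu^!\Omega$ in degrees $\ge2$ for $\mu\notin\Sigma$. Up to parity, Proposition 5.1.2 identifies this complex with $\operatorname{RHom}(\Delta_\mu,\mathrm{Vac})$.

Choose a dominant $\nu$ so large that $\lambda=\nu-\mu$ is dominant and $t^\nu U(\mathbf O)t^{-\lambda}\subset\mathrm{Gr}_G$ contains $\mathsf Y^\mu$. Let $k$ be the inclusion of $It^{-\lambda}I/I=U(\mathbf O)t^{-\lambda}$ in $\mathrm{Fl}$. By Lemma 2.3.1,
$$\Delta_\mu\simeq\Delta_\nu J_{-\lambda}\simeq\mathrm{Av}(t^\nu k_*\mathbb C)[-d(\mu)].$$

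The projection $\mathrm{Fl}\to\mathrm{Gr}_G$ is proper, and embeds this orbit. The $*$-extension in $\mathrm{Gr}_G$ is clean. Indeed, $b(\gamma,-)$ is nontrivial for each nonzero $\gamma$ in the coroot lattice, so no other $I$-orbit in this component supports the same left monodromy.

The sheaf $\mathrm{Vac}$ is the $!$-pullback of a sheaf on $\mathrm{Gr}_G$, which is a $*$-extension by Lemma 7.2.1. Adjunction and base change now give
$$\operatorname{RHom}(\Delta_\mu,\mathrm{Vac})\simeq R\Gamma(\mathsf Y^\mu,\omega\otimes\mathcal E)[d(\mu)].$$
This is dual to $E_\mu(\mathrm{Vac})$ for $(-\kappa,-\psi)$. Apply Theorem 6.3.1. ∎

### 7.3. The deformation

**Theorem 7.3.1.** *Under (Q), $\Omega\simeq\Omega^{\rm quant}$ as factorization algebras.*

*Proof.* We first put $\Omega$ in a family. Conjugation by $\rho$ acts on $Y^\mu$ over $\mathrm{Conf}^\mu$ and scales $\Psi$ with weight one. So $(v,\Psi)_!\Phi^\kappa$ is regular holonomic, and monodromic along $\mathbb A^1$.

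For a regular monodromic complex, the fiber of the Fourier transform at $1$ is regular, and corresponds to the vanishing cycles along the zero section [Br]. Thus, up to parity, $\Omega^\mu$ corresponds to the complex of vanishing cycles of $(v,\Psi)_!\Phi^\kappa[\dim Y^\mu]$.

Replace $\Phi^\kappa$ by the pullback of the universal rank-one local system over $\mathbb C[x^{\pm1}]$. This gives a constructible complex whose derived fiber at $x=e^{2\pi i\kappa'}$ is $\Omega^\mu$ for the twisting $\kappa'$. Let $\Omega_\hbar$ be its base change along $x\mapsto e^{2\pi i(\kappa+\hbar)}$. Put $\Omega_\hbar^{\rm quant}=\Omega_{U_\hbar^{\rm Lus}}$.

On $\mathrm{Conf}^\circ$, the two families are the same shifted rank-one local system $\Omega^\circ_\hbar$. This is because their monodromies agree for every $\kappa'$, by the first part of Proposition 7.1.1. Both families also have the following properties.

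* *The generic fiber is the intermediate extension.* For $\Omega_\hbar^{\rm quant}$ this is Theorem 3.2.1(b). For $\Omega_\hbar$, the stalk and costalk bounds hold at one irrational $\kappa'$ by Proposition 7.2.2, and hence generically by semicontinuity.
* *They are perverse, $\hbar$-torsion-free quotients of $j_!\Omega_\hbar^\circ$.* This follows from Proposition 7.1.1 and Nakayama's lemma, applied to the perverse cohomology sheaves and then to the cokernel.

A torsion-free quotient is determined by its generic fiber. So the two quotients coincide, and so do their reductions modulo $\hbar$.

The resulting isomorphism $\Omega\simeq\Omega^{\rm quant}$ extends the one on $\mathrm{Conf}^\circ$. It respects factorization, because a morphism out of a perverse quotient of $j_!$ is determined on the open locus. ∎

### 7.4. Proof of Theorem 1.1.1

Theorems 5.2.1, 7.3.1 and 3.2.1(c) give equivalences
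$$\mathcal C^\Delta\simeq\Omega\text{-FactMod}\simeq\Omega^{\rm quant}\text{-FactMod}\simeq\mathcal O_q^{\rm mxd}(\mathfrak g_s).$$
Their composite $\mathsf E$ takes $\Delta_\lambda$ to $\Pi^{d(\lambda)}\mathrm{Verma}_\lambda$. On both sides the standard objects determine the $t$-structure. So $\mathsf E$ is $t$-exact, and matches the highest weight structures.

The inclusion $\mathcal C^\Delta\subset\mathcal D$ has a right adjoint $\mathsf R$, which is continuous because the $\Delta_\lambda$ are compact. Put $F^{\rm Lus}=\mathsf E\circ\mathsf R$. This proves (1) and (2). For (3), adjunction gives
$$\operatorname{RHom}(\Delta_\lambda,\mathcal F)\simeq\operatorname{RHom}(\Delta_\lambda,\mathsf R\mathcal F)\simeq\Pi^{d(\lambda)}\operatorname{RHom}(\mathrm{Verma}_\lambda,F^{\rm Lus}\mathcal F).\qquad∎$$
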